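\documentclass[12pt]{article}

\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Cs}{$C^*$-al\-ge\-bra}
\newcommand{\sh}{$^*$-ho\-mo\-mor\-phism}

\begin{document}

\title{Approximate divisibility of \Cs s\\ with non-trivial central sequences of projections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
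We prove that a unital separable \Cs{} is approximately divisible if and only
if the projections in its central sequence algebra generate a \Cs{} without
characters. This extends a theorem of Dadarlat and R\o rdam from strongly
self-absorbing \Cs s to all unital separable \Cs s. We also show, without the
UCT, that a quasidiagonal strongly self-absorbing \Cs{} with a non-trivial
projection absorbs a UHF algebra of infinite type.
\end{abstract}

\section{Introduction}

Approximate divisibility was introduced by Blackadar, Kumjian and R\o rdam in
\cite{BKR}. A unital separable \Cs{} $A$ has this property if there is an
asymptotically central sequence of unital \sh s $M_2\oplus M_3\to A$, or
equivalently, if $M_2\oplus M_3$ maps unitally into the central sequence
algebra $F(A)=A_\omega\cap A'$, where $\omega$ is a free ultrafilter on
$\mathbb N$. Such algebras absorb the Jiang--Su algebra $\cZ$ by
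\cite[Theorem~2.3]{TW2}. The converse fails, as $\cZ$ has no projections other
than $0$ and $1$. Dadarlat and R\o rdam showed in \cite[Theorem~2.5]{DR} that
for the strongly self-absorbing \Cs s of Toms and Winter \cite{TW} this is the
only obstruction. For such an algebra, the existence of a non-trivial
projection, approximate divisibility and real rank zero are equivalent, and
they imply $\cZ$-stability. Their argument rests on simplicity and on the
approximately inner flip.

The part of that theorem which concerns $\cZ$ has since been brought to a
final form. Winter \cite{W} proved that all strongly self-absorbing \Cs s are
$\cZ$-stable. Dadarlat and Toms \cite{DT} proved $\cZ$-stability for infinite
tensor powers that unitally contain a subhomogeneous algebra without
characters. Kirchberg and R\o rdam \cite{KR} asked if a unital separable $A$ is
$\cZ$-stable as soon as $F(A)$ has no characters, and the recent preprint
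\cite{OA} answers this affirmatively. These criteria are met by $\cZ$ itself,
so they do not detect approximate divisibility. The closest general result
about the latter that we know of is due to Perera and R\o rdam \cite{PR}: a
unital \Cs{} of real rank zero without characters receives a unital \sh{} from
$M_2\oplus M_3$. It applies when $F(A)$ has real rank zero, which is far from
necessary for approximate divisibility.

In Section~2 we give a necessary and sufficient condition. A unital separable
\Cs{} $A$ is approximately divisible if and only if each simple quotient of
$F(A)$ sends some projection of $F(A)$ to a non-trivial projection, and this
happens if and only if the projections in $F(A)$ generate a \Cs{} without
characters (Theorem~\ref{thm:main}). There is no assumption of simplicity,
nuclearity or self-absorption. In particular, the infinite tensor power of any
unital separable \Cs{} that is generated by projections and has no characters
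is approximately divisible, and the three conditions of \cite{DR} remain
equivalent for every simple $A\ne\C$ that embeds unitally into $F(A)$ and has
at most one quasitrace. The proof is elementary and does not use \cite{OA}.
Its main step merges finitely many projections, each of which may be trivial
in many quotients, into a single projection that is trivial in none.

In Section~3 we return to strongly self-absorbing algebras and strengthen the
conclusion of \cite[Theorem~2.5]{DR}. We show that torsion elements of their
$K_0$-rings are nilpotent. It follows that a quasidiagonal one with a
non-trivial projection absorbs a UHF algebra of infinite type. This was
obtained in \cite[Proposition~2.7]{DR} when $K_0$ is torsion free. According to
a recent preprint of Lin \cite{Lin}, quasidiagonality is automatic in the finite
case; none of our proofs depends on that. Under the UCT these algebras are
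themselves UHF by \cite{TWW}. We do not settle whether this holds without the
UCT.

\section{Projections in tensor powers and in central sequence algebras}

The aim of this section is the characterization of approximate divisibility in
Theorem~\ref{thm:main}. Tensor products are maximal unless we say otherwise,
and $B^{\otimes n}$ is the $n$-fold tensor power of $B$. Unital \Cs s are
non-zero, and their representations are unital and non-zero.

Say that a unital \Cs{} $B$ has \emph{property} (P) if for every maximal ideal
$J$ of $B$ there is a projection $p\in B$ with $p\notin J$ and $1-p\notin J$.
For simple $B$ this just says that $B$ contains a non-trivial projection.

\begin{lemma}\label{lm:P}
A unital \Cs{} $B$ has property {\rm (P)} if and only if
\begin{equation}\label{eq:P}
1=\sum_{i=1}^k x_i\,p_i\,y_i\,(1-p_i)\,z_i
\end{equation}
for some projections $p_1,\dots,p_k\in B$ and some $x_i,y_i,z_i\in B$. This is
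the case if the projections in $B$ generate a \Cs{} without characters.
\end{lemma}

\begin{proof}
The finite sums as in \eqref{eq:P} form an algebraic two-sided ideal. If it is
proper, then it lies in a maximal ideal $J$. Then $pB(1-p)\subseteq J$ for
every projection $p$. As $B/J$ is simple, $p\in J$ or $1-p\in J$, so (P) fails.
Conversely, if \eqref{eq:P} holds, then the $p_i$ cannot all be mapped into
$\{0,1\}$ in a non-zero quotient. Finally, if (P) fails at $J$, then the
quotient map $B\to B/J$ restricts to a character on the \Cs{} generated by the
projections.
\end{proof}

\noindent
By \eqref{eq:P}, property (P) passes to the target of a unital \sh, and every
algebra with (P) has a separable unital subalgebra with (P).

It is convenient to work with symmetries, i.e., self-adjoint unitaries. A
symmetry $g\in B$ is \emph{trivial} in a representation $\pi$ if
$\pi(g)=\pm1$. A family $g_1,\dots,g_M$ of symmetries in $B$ has \emph{defect at
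most} $m$ if in each irreducible representation of $B$ there are at most $m$
indices $j$ for which $g_j$ is trivial. The same bound then holds in an
arbitrary representation $\pi$, because $\pi(B)$ has an irreducible
representation.

\begin{lemma}\label{lm:long}
Suppose that \eqref{eq:P} holds in $B$. Then, for every $M$, some tensor power
of $B$ contains a family of $M$ symmetries of defect at most $k-1$.
\end{lemma}

\begin{proof}
The symmetries $u_i=2p_i-1$, $1\le i\le k$, are not all trivial in any
representation of $B$. Let $W$ be the set of all maps
$c\colon\{1,\dots,M\}\to\{1,\dots,k\}$, and put
$$g_j=\bigotimes_{c\in W}u_{c(j)}\ \in\ \bigotimes_{c\in W}B,\qquad 1\le j\le M.$$
Let $\pi$ be an irreducible representation of this tensor power, and let
$\pi_c$ be its restriction to the factor with index $c$. If $\pi(g_j)=\pm1$,
then for each $c$ we have
$$\pi_c(u_{c(j)})=\pm\prod_{c'\ne c}\pi_{c'}(u_{c'(j)}).$$
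The right-hand side commutes with $\pi_c(B)$, and the left-hand side commutes
with $\pi_{c'}(B)$ for $c'\ne c$. Hence $\pi_c(u_{c(j)})$ is a scalar.

Suppose that $g_{j_1},\dots,g_{j_k}$ are trivial in $\pi$, where the indices
are distinct. Choose $c\in W$ with $c(j_i)=i$ for all $i$. Then
$u_1,\dots,u_k$ are all trivial in $\pi_c$, which is impossible.
\end{proof}

\noindent
The operator $T$ in the next proof is the Bell operator of Clauser, Horne,
Shimony and Holt \cite{CHSH}, and the formula for its square is well known, see
\cite{Lan}. For scalar variables it is, up to a change of variables, the
Boolean function iterated by Ambainis in \cite{Amb}. That function has degree
two, but three of its variables are needed to certify its value. The iteration
in Proposition~\ref{prop:full} exploits the same gap. For non-commuting
symmetries $T$ need not be invertible, and we add a term to correct this.

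\begin{lemma}\label{lm:bell}
Let $g,h$ be symmetries in a unital \Cs{} $C$, and let $g',h'$ be symmetries in
a unital \Cs{} $C'$. There is a symmetry $s\in C\otimes C'$ with the following
property. If $s$ is trivial in an irreducible representation of $C\otimes C'$,
then so are at least three of
$$g\otimes1,\qquad h\otimes 1,\qquad 1\otimes g',\qquad 1\otimes h'.$$
\end{lemma}

\begin{proof}
We view $C$ and $C'$ as commuting subalgebras of $C\otimes C'$. Put
$$a=\tfrac12(g+h),\qquad b=\tfrac12(g-h),\qquad y=iab,\qquad z=-i(g'h'-h'g').$$
Then $a^2+b^2=1$ and $ab=-ba$. All four elements are self-adjoint,
$\|z\|\le2$, and $y$ anticommutes with both $a$ and $b$. Set
$$T=ag'+bh',\qquad S=T+2y.$$
We have $T^2=1+ab(g'h'-h'g')=1+yz$ and $yT=-Ty$. Therefore
\begin{equation}\label{eq:square}
S^2=1+yz+4y^2=\big(2y+\tfrac14z\big)^2+1-\tfrac1{16}z^2\ \ge\ \tfrac34 .
\end{equation}
So the self-adjoint element $S$ is invertible, and $s=S|S|^{-1}$ is a symmetry.

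Let $\pi$ be an irreducible representation with
$\pi(s)=\varepsilon\in\{1,-1\}$. From now on we replace all elements by their
images under $\pi$. Then $\varepsilon S\ge0$. Since $y^2$ commutes with $S$,
$$4\varepsilon y^3=y(\varepsilon S)y+y^2(\varepsilon S)\ge0,$$
whence $\varepsilon y\ge0$. But $g=a+b$ anticommutes with $y$, so also
$-\varepsilon y=g(\varepsilon y)g\ge0$. Thus $y=0$, that is, $ab=ba=0$. By
\eqref{eq:square} we get $S^2=1$, and so $ag'+bh'=S=\varepsilon$. Multiplying
by $a$ and by $b$ gives
\begin{equation}\label{eq:ab}
a^2g'=\varepsilon a,\qquad b^2h'=\varepsilon b.
\end{equation}

If $x\in\pi(C)$ and $x'\in\pi(C')$ satisfy $xx'=0$, then
$x(cc')x'=c'(xx')c=0$ for all $c\in\pi(C)$ and $c'\in\pi(C')$. By
irreducibility, $x=0$ or $x'=0$. Now \eqref{eq:ab} shows that $a^2[g',c']=0$ for
all $c'\in\pi(C')$. If $a\ne0$, it follows that $g'$ commutes with $\pi(C')$,
as well as with $\pi(C)$. In that case $g'$ is trivial and $a=\alpha a^2$ for
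some $\alpha\in\{1,-1\}$. In the same way, if $b\ne0$, then $h'$ is trivial and
$b=\beta b^2$ for some $\beta\in\{1,-1\}$.

If $b=0$, then $a^2=1$ and $g=h=a=\alpha$, so $g,h,g'$ are trivial. If $a=0$,
then $b^2=1$ and $g=-h=b=\beta$, so $g,h,h'$ are trivial. In the remaining case
$g'$ and $h'$ are trivial, and one of
$$g=\alpha a^2+\beta b^2,\qquad h=\alpha a^2-\beta b^2$$
is equal to $\alpha(a^2+b^2)=\alpha$.
\end{proof}

\begin{proposition}\label{prop:full}
If $B$ has property {\rm (P)}, then some tensor power of $B$ contains a
projection $p$ such that both $p$ and $1-p$ are full.
\end{proposition}

\begin{proof}
Let $m\ge0$ be the least integer such that, for every $M$, some tensor power of
$B$ contains a family of $M$ symmetries of defect at most $m$. It exists by
Lemmas~\ref{lm:P} and~\ref{lm:long}.

Given $M$, choose a family $g_1,h_1,\dots,g_M,h_M$ of defect at most $m$ in a
tensor power $C$ of $B$. Let $s_j\in C\otimes C$ be the symmetry obtained from
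Lemma~\ref{lm:bell} with $g=g'=g_j$ and $h=h'=h_j$. In an irreducible
representation of $C\otimes C$, at most $2m$ members of the family
$$g_j\otimes1,\quad h_j\otimes1,\quad 1\otimes g_j,\quad 1\otimes h_j
\qquad(1\le j\le M)$$
are trivial. Each $j$ for which $s_j$ is trivial accounts for at least three of
them. Hence $s_1,\dots,s_M$ has defect at most $\lfloor 2m/3\rfloor$. By
minimality, $m\le 2m/3$, so $m=0$.

Taking $M=1$, we find a symmetry $g$ in a tensor power of $B$ that is trivial
in no irreducible representation. Put $p=(1+g)/2$. Then neither $p$ nor $1-p$
belongs to a primitive ideal.
\end{proof}

\noindent
The following lemma takes the place of \cite[Lemmas~2.3 and~2.4]{DR}. A
pigeonhole argument substitutes for the approximately inner flip used there.

\begin{lemma}\label{lm:pigeon}
Let $r$ and $q$ be orthogonal projections in a unital \Cs{} $B$, and suppose
that $r$ belongs to the closed ideal generated by $q$. Then there is $n$ such
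that
$$r^{\otimes n}\precsim (r+q)^{\otimes n}-r^{\otimes n}\quad\text{in } B^{\otimes n}.$$
\end{lemma}

\begin{proof}
We may assume that $r\ne0$. Choose $w_1,\dots,w_N\in B$ with
$\|r-\sum_i w_i^*qw_i\|<1$. Then $d=\sum_i rw_i^*qw_ir$ is invertible in $rBr$.
Put $v_i=qw_id^{-1/2}\in qBr$ and $a_i=v_i^*v_i$, so that $a_1+\dots+a_N=r$.

Let $n=N^2$. For $X\subseteq\{1,\dots,n\}$ let $q_X$ be the elementary tensor
with $q$ in the positions in $X$ and $r$ elsewhere. These projections are
pairwise orthogonal, and
$$\sum_{X\ne\emptyset}q_X=(r+q)^{\otimes n}-r^{\otimes n}.$$
For $1\le|X|\le N$ let $t_X$ be the elementary tensor with $v_{|X|}$ in the
positions in $X$ and $r$ elsewhere, and let $t$ be the sum of these elements.
As $t_X\in q_XB^{\otimes n}r^{\otimes n}$, we have $t^*t=\sum_X t_X^*t_X$.

For a map $c\colon\{1,\dots,n\}\to\{1,\dots,N\}$ put
$a_c=a_{c(1)}\otimes\cdots\otimes a_{c(n)}\ge0$. Expanding each factor $r$ as
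$a_1+\dots+a_N$, we see that $t_X^*t_X$ is the sum of those $a_c$ for which $c$
is constant on $X$ with value $|X|$. Every $c$ takes some value $i$ at least
$N$ times, and $i\le N$. So every $c$ is equal to $i$ on some set with exactly
$i$ elements. It follows that
$$t^*t\ \ge\ \sum_c a_c=r^{\otimes n}.$$
Hence $t^*t$ is invertible in $r^{\otimes n}B^{\otimes n}r^{\otimes n}$. The
partial isometry $t(t^*t)^{-1/2}$ has initial projection $r^{\otimes n}$, and
its range projection is dominated by $\sum_{X\ne\emptyset}q_X$.
\end{proof}

\begin{proposition}\label{prop:M23}
If $B$ has property {\rm (P)}, then there is a unital \sh{} from
$M_2\oplus M_3$ into some finite tensor power of $B$.
\end{proposition}

\begin{proof}
We are free to replace $B$ by a tensor power. By Proposition~\ref{prop:full} we
may therefore assume that $B$ contains a projection $p$ with $p$ and $1-p$
full. Lemma~\ref{lm:pigeon}, with $r=p$ and $q=1-p$, gives $m$ such that
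$p^{\otimes m}\precsim1-p^{\otimes m}$, and $p^{\otimes m}$ is full in
$B^{\otimes m}$. After another replacement, $B$ thus contains orthogonal,
equivalent, full projections $e$ and $e'$.

Put $f=1-e-e'$, and use Lemma~\ref{lm:pigeon} to find $n$ with
$f^{\otimes n}\precsim(f+e)^{\otimes n}-f^{\otimes n}$. Following
\cite[Lemma~2.2]{DR}, set
$$E=\sum_{j=0}^{n-1}f^{\otimes j}\otimes e\otimes1^{\otimes(n-1-j)},\qquad
E'=\sum_{j=0}^{n-1}f^{\otimes j}\otimes e'\otimes1^{\otimes(n-1-j)}.$$
The $2n$ summands are pairwise orthogonal, so $E$ and $E'$ are orthogonal,
equivalent projections. Their sum telescopes to $1-f^{\otimes n}$, and
$$1-E-E'=f^{\otimes n}\precsim(f+e)^{\otimes n}-f^{\otimes n}
=\sum_{j=0}^{n-1}f^{\otimes j}\otimes e\otimes(f+e)^{\otimes(n-1-j)}\le E.$$
By \cite[Lemma~2.1]{DR}, a unital \Cs{} containing orthogonal, equivalent
projections $E,E'$ with $1-E-E'\precsim E$ receives a unital \sh{} from
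$M_2\oplus M_3$.
\end{proof}

\begin{theorem}\label{thm:main}
The following are equivalent for a unital separable \Cs{} $A$:
\begin{enumerate}
\item For each maximal ideal $J$ of $F(A)$ there is a projection in $F(A)$
whose image in $F(A)/J$ is non-trivial.
\item $A$ is approximately divisible.
\item $F(A)$ unitally contains a simple \Cs{} of real rank zero other than
$\C$.
\item The \Cs{} generated by the projections in $F(A)$ has no characters.
\end{enumerate}
Each of these conditions implies that $A\cong A\otimes\cZ$.
\end{theorem}

\begin{proof}
We use the following observation of Kirchberg, see \cite[Corollary~2.3]{KR}. If
$B$ is a separable unital subalgebra of $F(A)$, then the infinite maximal
tensor power of $B$ maps unitally into $F(A)$.

(i) $\Rightarrow$ (ii). By Lemma~\ref{lm:P} there is a separable unital
subalgebra $B\subseteq F(A)$ with property (P). Proposition~\ref{prop:M23} and
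Kirchberg's observation give unital \sh s
$$M_2\oplus M_3\longrightarrow B^{\otimes n}\longrightarrow F(A).$$

(ii) $\Rightarrow$ (iii). By Kirchberg's observation, the infinite tensor power
of $M_2\oplus M_3$ maps unitally into $F(A)$. This tensor power is an AF
algebra without finite-dimensional representations. Elliott and R\o rdam
\cite{ER} constructed a unital, simple, infinite-dimensional AF algebra that
embeds unitally into every unital \Cs{} of real rank zero without
finite-dimensional representations. That algebra therefore maps unitally, and
hence injectively, into $F(A)$.

(iii) $\Rightarrow$ (iv). The subalgebra in (iii) is generated by its
projections and has no characters.

(iv) $\Rightarrow$ (i). This is the last statement of Lemma~\ref{lm:P}.

The assertion about $\cZ$ follows from (ii) by \cite[Theorem~2.3]{TW2}.
\end{proof}

\noindent
A unital \sh{} $A\to F(A)$ exists whenever $A$ has an asymptotically central
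sequence of unital endomorphisms. This is so for strongly self-absorbing
algebras. It is also so for all infinite tensor powers, minimal or maximal,
where one can use the powers of the shift.

\begin{corollary}\label{cor:self}
Let $A\ne\C$ be a unital separable \Cs{} that admits a unital \sh{} into
$F(A)$. Then $A$ is approximately divisible if and only if it has property
{\rm (P)}. If $A$ is simple, then:
\begin{enumerate}
\item $A$ is approximately divisible if and only if it contains a non-trivial
projection.
\item $A$ has real rank zero if and only if it contains a non-trivial
projection and its projections separate its normalized quasitraces.
\end{enumerate}
\end{corollary}

\begin{proof}
If $A$ has (P), then so has $F(A)$, and Theorem~\ref{thm:main} applies. The
converse holds because $M_2\oplus M_3$ has (P). This proves the first assertion
and (i). An algebra of real rank zero other than $\C$ has a non-trivial
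projection. Hence both conditions in (ii) force $A$ to be approximately
divisible, by (i). By \cite[Theorem~1.4]{BKR}, a unital, separable, simple,
approximately divisible \Cs{} has real rank zero exactly when its projections
separate its normalized quasitraces.
\end{proof}

\noindent
Strongly self-absorbing \Cs s are simple and nuclear with at most one tracial
state \cite{TW}, and quasitraces on unital exact \Cs s are traces \cite{Haa}.
So Corollary~\ref{cor:self} contains \cite[Theorem~2.5]{DR}.

\begin{corollary}\label{cor:power}
Let $B$ be a unital separable \Cs.
\begin{enumerate}
\item If $B$ is generated by projections and has no characters, or if $B$ is
simple and contains a non-trivial projection, then the minimal and the maximal
infinite tensor powers of $B$ are approximately divisible.
\item If $B$ is simple and exact, contains a non-trivial projection, and its
projections separate its tracial states, then its minimal infinite tensor power
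has real rank zero.
\end{enumerate}
\end{corollary}

\begin{proof}
In each case $B$ has (P), and hence so have its tensor powers. Thus (i) follows
from Corollary~\ref{cor:self}.

In (ii), the minimal infinite tensor power $A$ is simple and exact, so by
Corollary~\ref{cor:self} and \cite{Haa} it suffices to show that projections
separate the tracial states on $A$. The positive and negative parts of a
self-adjoint bounded tracial functional on $B$ are traces. If the functional
vanishes on all projections, then these parts have the same norm and agree on
projections, so they are equal. By the Hahn--Banach theorem, projections and
commutators span a dense subspace of $B$. An elementary tensor having a
commutator as one of its factors is a commutator. Hence projections and
commutators also span a dense subspace of $A$.
\end{proof}

\begin{remark}
The passage to tensor powers in Proposition~\ref{prop:full} is needed. Let
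$$B=\{f\in C([0,1],M_6)\mid f(0)\in M_2\oplus M_2\oplus M_2,\quad
f(1)\in M_3\otimes1_2\}.$$
Every projection in $B$ has even rank. There are projections in $B$ whose
values at $0$ have ranks $(1,1,0)$ and $(0,1,1)$, and in each irreducible
representation at least one of these two is non-trivial. So $B$ has (P). But if
$p$ and $1-p$ were both full, then $p(0)$ would have ranks $(1,1,1)$, and the
rank of $p$ would be odd.

Also, condition (iii) of Theorem~\ref{thm:main} cannot be replaced by real rank
zero of $A$, even for infinite tensor powers. The infinite tensor power of
$C([0,1],M_2)$ is approximately divisible and does not have real rank zero,
while the opposite holds for the infinite tensor power of $\C\oplus\C$.
\end{remark}

\section{Strongly self-absorbing algebras and torsion in K-theory}

In this section $D$ is a strongly self-absorbing \Cs, and the UCT is not
assumed for $D$. Thus $D\ne\C$ is unital and separable, and
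$d\mapsto d\otimes1$ is approximately unitarily equivalent to an isomorphism
$D\to D\otimes D$. Recall from \cite{TW} that $D$ has approximately inner flip,
that $D\cong D^{\otimes\infty}$, and that $D$ either is a Kirchberg algebra or
is stably finite with a unique tracial state $\tau$. The external product,
followed by an isomorphism $D\otimes D\to D$, makes $K_0(D)$ a commutative ring
with unit $[1_D]$, and in the finite case $\tau_*\colon K_0(D)\to\mathbb R$ is
a ring homomorphism \cite[Lemma~2.6]{DR}.

The next argument adapts the use of power operations by Mathew, Naumann and
Noel in their proof of May's nilpotence conjecture \cite{MNN}.

\begin{lemma}\label{lm:unit}
If $[1_D]$ has finite order in $K_0(D)$, then $[1_D]=0$.
\end{lemma}

\begin{proof}
Let $n$ be the order of $[1_D]$, and suppose that $n>1$. Choose a prime $\ell$
dividing $n$, let $\ell^a$ be the highest power of $\ell$ that divides $n$, and
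put $d=a\ell$. As $D$ has no tracial state, it is purely infinite. Since
$(n+1)[1_D]=[1_D]$, there is a column $w\in\C^{n+1}\otimes D$ with $w^*w=1$ and
$ww^*=1_{n+1}$.

Let $G=\Z/\ell$ act on the unit sphere $\Sigma\subseteq\C^d$ by the $\ell$th
roots of unity, and on $D^{\otimes\ell}$ and $V=(\C^{n+1})^{\otimes\ell}$ by
cyclic permutation of the factors. Let $L=\Sigma/G$ be the lens space, and put
$$\mathcal E=\big(C(\Sigma)\otimes D^{\otimes\ell}\big)^G,\qquad
\mathcal M=\big(C(\Sigma)\otimes V\otimes D^{\otimes\ell}\big)^G.$$
Then $\mathcal E$ is a unital separable continuous field over $L$ with all
fibres isomorphic to $D$. By the theorem of Dadarlat and Winter \cite{DW2}, such
a field over a finite-dimensional compact metrizable space is trivial whenever
the strongly self-absorbing fibre is $K_1$-injective, as Kirchberg algebras
are. So $\mathcal E\cong C(L)\otimes D$ as $C(L)$-algebras.

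Let $\xi$ be the vector bundle $\Sigma\times_GV$ over $L$. The right
$\mathcal E$-module $\mathcal M$ is isomorphic to
$\Gamma(\xi)\otimes_{C(L)}\mathcal E$, as one sees over open sets where the
covering $\Sigma\to L$ is trivial. Its class in $K_0(C(L)\otimes D)$ is
therefore the external product $[\xi]\times[1_D]$. On the other hand,
$w^{\otimes\ell}\in V\otimes D^{\otimes\ell}$ is a $G$-invariant unitary column,
so left multiplication by it is a module isomorphism $\mathcal E\to\mathcal M$.
Hence
\begin{equation}\label{eq:xi}
([\xi]-1)\times[1_D]=0 .
\end{equation}

By \cite[Section~2.7]{At}, $K^0(L)=\Z[x]/(x^\ell-1,(x-1)^d)$, where $x$ is the
class of the line bundle associated with a generating character of $G$. The
standard basis of $V$ consists of $n+1$ fixed vectors and
$m=\big((n+1)^\ell-(n+1)\big)/\ell$ free orbits. Thus
$$[\xi]-1=n+m(1+x+\dots+x^{\ell-1}).$$
Write $R=K_0(D)$. The external product $K^0(L)\otimes R\to K_0(C(L)\otimes D)$
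is injective by the K\"unneth theorem \cite{Sch}, which applies because $C(L)$
is commutative. As $nR=0$, equation \eqref{eq:xi} says that
$$m(1+x+\dots+x^{\ell-1})=0\quad\text{in}\quad R[x]/(x^\ell-1,(x-1)^d).$$

Let $R'=R/\ell^aR$. This is the $\ell$-primary component of $R$, so its unit has
order exactly $\ell^a$. Modulo $x^\ell-1$, the polynomial $(x-1)^\ell$ is
divisible by $\ell$. Hence $(x-1)^d$ already vanishes in $R'[x]/(x^\ell-1)$.
That ring is a free $R'$-module with basis $1,x,\dots,x^{\ell-1}$, and we
conclude that $\ell^a$ divides $m$. However,
$$\ell m=n\,(n+1)\sum_{j=0}^{\ell-2}(n+1)^j,$$
where $n+1\equiv1$ and the sum is congruent to $-1$ modulo $\ell$. So the
highest power of $\ell$ dividing $m$ is $\ell^{a-1}$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:nil}
Every torsion element of the ring $K_0(D)$ is nilpotent.
\end{proposition}

\begin{proof}
Let $y\in K_0(D)$ be a torsion element. The algebra $D'=D\otimes\cO_\infty$ is a
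strongly self-absorbing Kirchberg algebra, so the image of $y$ in $K_0(D')$ is
the class of a non-zero projection $e\in D'$. Put $C=eD'e$. Unitaries that
approximately implement the flip of $D'\otimes D'$ approximately commute with
$e\otimes e$. Their compressions are close to unitaries in $C\otimes C$, so $C$
has approximately inner flip. By \cite[Proposition~1.9]{TW},
$C^{\otimes\infty}$ is strongly self-absorbing.

As $e$ is full, the inclusion induces an isomorphism $K_0(C)\cong K_0(D')$.
Hence the class of the unit has finite order in $K_0(C)$, and therefore in
$K_0(C^{\otimes\infty})$. By Lemma~\ref{lm:unit} and continuity of $K_0$ there
is $j$ such that $[e^{\otimes j}]=0$ in $K_0(C^{\otimes j})$, and so also in
$K_0(D'^{\,\otimes j})$. The inclusion $D^{\otimes j}\to D'^{\,\otimes j}$
induces an isomorphism on $K_0$, which sends the $j$-fold external power of $y$
to $[e^{\otimes j}]$. Thus $y^j=0$.
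\end{proof}

\begin{theorem}\label{thm:UHF}
Let $D$ be a quasidiagonal strongly self-absorbing \Cs{} with tracial state
$\tau$, and let $q$ be a prime. Then $D\cong D\otimes M_{q^\infty}$ if and only
if $1/q\in\tau_*(K_0(D))$. Moreover, $D$ contains a non-trivial projection if
and only if it absorbs a {\rm UHF} algebra of infinite type.
\end{theorem}

\begin{proof}
Quasidiagonality implies that $D\otimes\cQ\cong\cQ$, where $\cQ$ is the
universal UHF algebra \cite[Remark~3.10]{DW}. As in the proof of
\cite[Proposition~2.7]{DR}, it follows that $\tau_*$ induces an isomorphism
$K_0(D)\otimes\Q\cong\Q$. So the kernel of $\tau_*$ consists of torsion
elements, and its range is a unital subring of $\Q$.

Suppose that $\tau_*(x)=1/q$. Then $1-qx$ is a torsion element, and it is
nilpotent by Proposition~\ref{prop:nil}. Hence $qx$, and with it $q$, is
invertible in $K_0(D)$. Write $[1_D]=qx'$, so that $\tau_*(x')=1/q>0$. The
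algebra $D$ is $\cZ$-stable by \cite{W}. By \cite{Ror}, it therefore has stable
rank one and strict comparison with respect to $\tau$. Thus $x'$ is the class of
a projection, and the direct sum of $q$ copies of this projection is equivalent
to $1_D$. In other words, $M_q$ embeds unitally into $D$. Then $M_{q^\infty}$
embeds unitally into $D^{\otimes\infty}\cong D$, and hence into $F(D)$. By
\cite[Theorem~2.2]{TW}, this gives $D\cong D\otimes M_{q^\infty}$. The converse
is clear.

If $D$ contains a non-trivial projection, then the trace of that projection
lies strictly between $0$ and $1$. The range of $\tau_*$ is then a unital
subring of $\Q$ other than $\Z$, so it contains $1/q$ for some prime $q$, and
$D$ absorbs $M_{q^\infty}$. Conversely, an algebra that absorbs a UHF algebra of
infinite type has non-trivial projections.
\end{proof}

\begin{corollary}\label{cor:last}
Let $D$ be a strongly self-absorbing \Cs{} that is quasidiagonal or infinite.
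Then the following are equivalent:
\begin{enumerate}
\item $D$ contains a non-trivial projection.
\item $D$ is approximately divisible.
\item $D$ has real rank zero.
\item $D$ absorbs $\cO_\infty$ or a {\rm UHF} algebra of infinite type.
\end{enumerate}
\end{corollary}

\begin{proof}
The first three conditions are equivalent by \cite[Theorem~2.5]{DR}, or by
Corollary~\ref{cor:self}. Clearly (iv) implies (i). If $D$ is infinite, then it
is a Kirchberg algebra and absorbs $\cO_\infty$ by \cite{KP}. If $D$ is
quasidiagonal, then (i) implies (iv) by Theorem~\ref{thm:UHF}.
\end{proof}

\noindent
It is stated in \cite[Theorem~1.3]{Lin} that every unital, separable, simple,
nuclear \Cs{} with a tracial state is quasidiagonal. Granting that result,
Corollary~\ref{cor:last} holds for all strongly self-absorbing \Cs s. Our
methods do not show that a finite strongly self-absorbing \Cs{} with a
non-trivial projection is itself a UHF algebra.

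\begin{thebibliography}{99}

\bibitem{Amb} A.~Ambainis, \emph{Polynomial degree vs.\ quantum query
complexity}, J. Comput. System Sci. \textbf{72} (2006), 220--238.

\bibitem{At} M.~F.~Atiyah, \emph{$K$-theory}, W.~A.~Benjamin, New York, 1967.

\bibitem{BKR} B.~Blackadar, A.~Kumjian and M.~R\o rdam, \emph{Approximately
central matrix units and the structure of noncommutative tori}, $K$-Theory
\textbf{6} (1992), 267--284.

\bibitem{CHSH} J.~F.~Clauser, M.~A.~Horne, A.~Shimony and R.~A.~Holt,
\emph{Proposed experiment to test local hidden-variable theories}, Phys. Rev.
Lett. \textbf{23} (1969), 880--884.

\bibitem{DR} M.~Dadarlat and M.~R\o rdam, \emph{Strongly self-absorbing \Cs s
which contain a nontrivial projection}, M\"unster J. Math. \textbf{2} (2009),
35--44; arXiv:0902.3886.

\bibitem{DT} M.~Dadarlat and A.~S.~Toms, \emph{$\cZ$-stability and infinite
tensor powers of \Cs s}, Adv. Math. \textbf{220} (2009), 341--366.

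\bibitem{DW} M.~Dadarlat and W.~Winter, \emph{On the $KK$-theory of strongly
self-absorbing \Cs s}, Math. Scand. \textbf{104} (2009), 95--107.

\bibitem{DW2} M.~Dadarlat and W.~Winter, \emph{Trivialization of
$C(X)$-algebras with strongly self-absorbing fibres}, Bull. Soc. Math. France
\textbf{136} (2008), 575--606.

\bibitem{ER} G.~A.~Elliott and M.~R\o rdam, \emph{Perturbation of Hausdorff
moment sequences, and an application to \Cs s of real rank zero}, Operator
Algebras: The Abel Symposium 2004, Springer, 2006, 97--115.

\bibitem{Haa} U.~Haagerup, \emph{Quasitraces on exact \Cs s are traces}, C. R.
Math. Acad. Sci. Soc. R. Can. \textbf{36} (2014), 67--92.

\bibitem{KP} E.~Kirchberg and N.~C.~Phillips, \emph{Embedding of exact \Cs s in
the Cuntz algebra $\cO_2$}, J. Reine Angew. Math. \textbf{525} (2000), 17--53.

\bibitem{KR} E.~Kirchberg and M.~R\o rdam, \emph{When central sequence \Cs s
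have characters}, Internat. J. Math. \textbf{26} (2015); arXiv:1409.1395.

\bibitem{Lan} L.~J.~Landau, \emph{On the violation of Bell's inequality in
quantum theory}, Phys. Lett. A \textbf{120} (1987), 54--56.

\bibitem{Lin} H.~Lin, \emph{\Cs s of essentially tracially rank one}, preprint,
2026, arXiv:2610.14711.

\bibitem{MNN} A.~Mathew, N.~Naumann and J.~Noel, \emph{On a nilpotence
conjecture of J.~P.~May}, J. Topol. \textbf{8} (2015), 917--932.

\bibitem{OA} OpenAI, \emph{The Kirchberg--R\o rdam character criterion},
preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{PR} F.~Perera and M.~R\o rdam, \emph{AF-embeddings into \Cs s of real
rank zero}, J. Funct. Anal. \textbf{217} (2004), 142--170.

\bibitem{Ror} M.~R\o rdam, \emph{The stable and the real rank of
$\cZ$-absorbing \Cs s}, Internat. J. Math. \textbf{15} (2004), 1065--1084.

\bibitem{Sch} C.~Schochet, \emph{Topological methods for \Cs s II: geometric
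resolutions and the K\"unneth formula}, Pacific J. Math. \textbf{98} (1982),
443--458.

\bibitem{TWW} A.~Tikuisis, S.~White and W.~Winter, \emph{Quasidiagonality of
nuclear \Cs s}, Ann. of Math. (2) \textbf{185} (2017), 229--284.

\bibitem{TW} A.~S.~Toms and W.~Winter, \emph{Strongly self-absorbing \Cs s},
Trans. Amer. Math. Soc. \textbf{359} (2007), 3999--4029.

\bibitem{TW2} A.~S.~Toms and W.~Winter, \emph{$\cZ$-stable ASH algebras},
Canad. J. Math. \textbf{60} (2008), 703--720.

\bibitem{W} W.~Winter, \emph{Strongly self-absorbing \Cs s are $\cZ$-stable},
J. Noncommut. Geom. \textbf{5} (2011), 253--264.

\end{thebibliography}

\end{document}
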